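\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\height}{ht}

\title[Weyl remainders]{Weyl remainders: an application of averaging in the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove polynomial improvements of the remainder $E(\lambda)$ in the Weyl Law for almost every member of several finite dimensional families of \emph{smooth} metrics, with no assumption on the geodesic flow. On the product of any three closed manifolds, or of any closed manifold with a round sphere, we show that $E(\lambda)=O(\lambda^{n-1-\delta})$ for some $\delta>0$ whenever the relative size of the factors avoids a set of Hausdorff dimension zero. This is the conjecture of Iosevich--Wyman for those products. We also obtain polynomial remainders on irreducible quotients of products, and for a $C^\infty$ dense set of metrics with two commuting symmetries. Finally, for almost every flat torus of dimension $n\geq5$ we prove
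$$
E(\lambda)=O\big(\lambda^{\frac{n-1}{2}+\frac1{n-2}+\e}\big).
$$
This improves the exponent $\frac n2$ of Jarn\'ik and Schmidt, and comes within $\frac1{n-2}$ of the optimal exponent conjectured by G\"otze.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n$, and $0=\lambda_0^2<\lambda_1^2\leq\dots$ are the eigenvalues of $-\Delta_g$, listed with multiplicity. With $B$ the unit ball of $\R^n$, the Weyl remainder $E(\lambda)=E(\lambda,g)$ is defined by
$$
N(\lambda):=\#\{j:\lambda_j\leq\lambda\}=(2\pi)^{-n}\vol_{\R^n}(B)\vol_g(M)\lambda^n+E(\lambda).
$$
The bound $E(\lambda)=O(\lambda^{n-1})$ of Levitan, Avakumovi\'c and H\"ormander \cite{Ho68} is attained on the round sphere. It can be improved when closed geodesics are rare: to $o(\lambda^{n-1})$ by Duistermaat--Guillemin \cite{DG}, and to $O(\lambda^{n-1}/\log\lambda)$ under the hypotheses of B\'erard \cite{Be}, Volovoy \cite{Vo} and Canzani--Galkowski \cite{CG}. The last of these applies on every product manifold.

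The logarithm is the Ehrenfest time, after which waves can no longer be followed along geodesics. Typical metrics are nevertheless expected to gain a \emph{power} of $\lambda$ (see \cite[\S1.4]{CG} and \cite{CG22}), and Iosevich--Wyman \cite[Conjecture 1.8]{IW} conjectured such a gain on products. In this article we obtain powers without following any wave for a long time. Our first result concerns products.

\begin{theorem}\label{t:product}
Let $(M_i,g_i)$ have dimension $n_i\geq1$ for $i=1,2$. Put $n=n_1+n_2$, and for $a>0$ give $M_1\times M_2$ the metric $g_a=g_1\oplus a^2g_2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $M_2$ is a Riemannian product of two manifolds of positive dimension, and $\delta_0=\frac12$;
\item[(ii)] $M_2$ is a circle or a round sphere, $n_1\geq2$, and $\delta_0=\frac15$.
\end{enumerate}
Then, for $0<\delta<\delta_0$,
$$
E(\lambda,g_a)=O(\lambda^{n-1-\delta})
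$$
for all $a$ outside a set of Hausdorff dimension at most $3\delta/(1+\delta)$. In particular this holds for almost every $a$, and the set of $a$ for which it fails for every $\delta>0$ has dimension zero.
\end{theorem}

Polynomial remainders were known on products of spheres \cite{IW}, on products of Zoll manifolds, and when one factor already has such a remainder \cite{HST}; see \cite[\S1.4]{Zh} for a recent account. In Theorem~\ref{t:product} no factor is assumed to improve on H\"ormander's bound. For instance, the theorem covers three hyperbolic surfaces, or a hyperbolic surface and a circle.

\subsection{Weyl remainders for metrics with symmetries}

With more parameters the gain can exceed a full power of $\lambda$, and then heat invariants appear in the counting function. For $H=-\Delta_g+W$ with $W\in C^\infty(M;\R)$, write $\tr e^{-tH}\sim(4\pi t)^{-n/2}\sum_j a_jt^j$ as $t\to0^+$, and set
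\begin{equation}\label{e:cj}
c_j(H):=\frac{(4\pi)^{-n/2}\,a_j}{\Gamma(\frac n2+1-j)}.
\end{equation}
Thus $c_0$ is the Weyl coefficient, and $c_1(-\Delta_g)=\frac n{12}(2\pi)^{-n}\vol_{\R^n}(B)\int_M\operatorname{Scal}_g dv_g$.

\begin{theorem}\label{t:local}
Suppose $TM=\mathcal D_1\oplus\dots\oplus\mathcal D_k$, where $k\geq3$ and the $\mathcal D_i$ are nonzero, mutually orthogonal, parallel distributions. For $b\in(0,\infty)^k$ let $g_b=\bigoplus_i b_i^{-1}g|_{\mathcal D_i}$. Then for almost every $b$, and all $\e>0$,
$$
N(\lambda,g_b)=\sum_{0\leq j<k/4}c_j(-\Delta_{g_b})\,\lambda^{n-2j}+O\big(\lambda^{n-\frac k2+\e}\big).
$$
\end{theorem}

Here $M$ need not be a global product. The theorem applies to irreducible compact quotients $\Gamma\backslash(\mathbb H^2)^k$, where B\'erard's estimate gains only a logarithm. When $k\geq5$ and the total scalar curvature is nonzero, it gives the exact order of the remainder: $E(\lambda)\sim c_1\lambda^{n-2}$. For a product of $k$ circles it reduces to a theorem of Jarn\'ik \cite{Ja}.

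The next result needs no splitting. Let the torus $\T^2=\R^2/2\pi\Z^2$ act effectively on $(M,g)$ by isometries, with generating vector fields $X_1,X_2$. For a positive definite symmetric $2\times2$ matrix $P$, the Cheeger deformation \cite{Ch} of $g$ is the invariant metric $g_P$ with
$$
|\xi|^2_{g_P}=|\xi|^2_g+\sum_{\alpha,\beta}P_{\alpha\beta}\,\xi(X_\alpha)\xi(X_\beta),\qquad \xi\in T^*M.
$$

\begin{theorem}\label{t:torus}
Let $n\geq4$. For almost every $P$, and all $\e>0$,
$$
E(\lambda,g_P)=O\big(\lambda^{n-1-\delta+\e}\big),\qquad \delta=\frac{n-3}{2(n+1)}.
$$
In particular, the metrics with this remainder are $C^\infty$ dense in the space of $\T^2$ invariant metrics.
\end{theorem}

\subsection{Weyl remainders on flat tori}

On a flat torus, $N(\lambda)$ counts lattice points in a ball, and one can ask for the true size of the typical remainder. Landau \cite{La} showed that $E(\lambda)$ is never $o(\lambda^{(n-1)/2})$. G\"otze \cite{Go98} conjectured that $E(\lambda)=O(\lambda^{(n-1)/2+\e})$ for almost every lattice.

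For $n\geq5$ every torus has $E(\lambda)=O(\lambda^{n-2})$ \cite{Go04}. To our knowledge, the best almost everywhere exponent has been $\frac n2+\e$. It is due to Jarn\'ik \cite{Ja} for rectangular lattices and to Schmidt \cite{Sc60} in general; see the discussion in \cite{SS}. We replace the gap of $\frac12$ by one which tends to zero with the dimension.

\begin{theorem}\label{t:flat}
Let $n\geq5$, and let $k$ be the largest even integer less than $n$. For almost every lattice $\Lambda\subset\R^n$, and all $\e>0$, the torus $\R^n/\Lambda$ satisfies
$$
E(\lambda)=O\big(\lambda^{\frac{n-1}2+\frac1k+\e}\big).
$$
\end{theorem}

\subsection{Applications}

Table~\ref{ta:ex} lists some consequences. The connected sums in the table carry effective $\T^2$ actions \cite{OR}. Once there are enough summands, every smooth metric on them has positive topological entropy \cite{Pa}, so the geodesic flow expands exponentially.

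\begin{table}[h]
\setlength{\extrarowheight}{4pt}
\begin{tabular}{|c|c|c|c|}
\hline
$M$&metric&$E(\lambda)$&Theorem\\[3pt]\hline
any triple product&a.e. size of one factor&$O(\lambda^{n-3/2+\e})$&\ref{t:product}\\[3pt]\hline
$M_1\times S^m$, $n_1\geq2$&a.e. radius&$O(\lambda^{n-6/5+\e})$&\ref{t:product}\\[3pt]\hline
$\Gamma\backslash(\mathbb H^2)^k$, $k=3,4$&a.e. locally symmetric&$O(\lambda^{3k/2+\e})$&\ref{t:local}\\[3pt]\hline
$\Gamma\backslash(\mathbb H^2)^k$, $k\geq5$&a.e. locally symmetric&$\sim c_1\lambda^{n-2}$&\ref{t:local}\\[3pt]\hline
$\#_r(S^2\times S^2)$, $\#_r\mathbb{CP}^2$&dense among $\T^2$ invariant&$O(\lambda^{29/10+\e})$&\ref{t:torus}\\[3pt]\hline
$n$-torus, $n\geq5$&a.e. flat&$O(\lambda^{\frac{n-1}2+\frac1{n-2}+\e})$&\ref{t:flat}\\[3pt]\hline
\end{tabular}
\medskip
\caption{Smooth metrics with polynomially improved remainders.}\label{ta:ex}
\end{table}

\subsection{Further improvements}

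These results stop short of the conjectures that motivate them. We prove nothing for typical smooth metrics with neither symmetry nor a local splitting. We do not treat products of two arbitrary factors, for which the mean square estimate of \S\ref{s:average} returns exactly H\"ormander's exponent, and we cannot decide whether a given value of $a$ is exceptional. G\"otze's conjecture also remains open. The loss $\frac1k$ in Theorem~\ref{t:flat} arises because the moment formula that we use is restricted to moments of order less than $n$.

\subsection{Weyl laws for commuting operators}

Theorems~\ref{t:local} and~\ref{t:torus} are instances of one statement.

\begin{definition}\label{d:family}
A \emph{commuting family} consists of differential operators $L_1,\dots,L_k$ on $M$, an orthonormal basis of joint eigenfunctions with joint eigenvalues $y_j\in\R^k$, and an open set $\mathcal B\subset\R^k$, with the following properties. For $b\in\mathcal B$, the operator $H_b=\sum_ib_iL_i$ is unitarily equivalent to $-\Delta_{g_b}+W_b$, where the metric $g_b$ and the real potential $W_b$ are smooth and depend smoothly on $b$. Moreover, $|y_j|\leq C(1+|b\cdot y_j|)$ locally uniformly in $b\in\mathcal B$.
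\end{definition}

For $A>0$ we count the close pairs of joint eigenvalues,
\begin{equation}\label{e:pairs}
\cP_A(\lambda):=\#\big\{(j,j'):\ |y_j|,|y_{j'}|\leq A\lambda^2,\ \ |y_j-y_{j'}|\leq\lambda\big\}.
\end{equation}
This quantity involves the spectrum only at the resolution of short time wave propagation.

\begin{theorem}\label{t:general}
Let $\sigma>0$, and suppose that a commuting family satisfies $\cP_A(\lambda)=O(\lambda^{2\sigma+\e})$ for all $A,\e>0$. Then for almost every $b\in\mathcal B$, and all $\e>0$,
$$
\#\{j:b\cdot y_j\leq\lambda^2\}=\sum_{n-2j>\sigma}c_j(H_b)\lambda^{n-2j}+O(\lambda^{\sigma+\e}).
$$
\end{theorem}

\subsection{Outline of the paper and ideas from the proof}

In \S\ref{s:smooth} we bound the remainder by traces of the Schr\"odinger group over dyadic ranges of time. Theorem~\ref{t:general} is proved in \S\ref{s:average} and applied in \S\ref{s:sym}. Theorems~\ref{t:product} and~\ref{t:flat} are proved in \S\ref{s:product} and \S\ref{s:flat}.

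In a commuting family, the trace at time $t$ is the Fourier transform of the joint spectral measure at the point $tb$. Averaging in $b$ therefore replaces long time dynamics by Plancherel's theorem. This way of averaging goes back to Jarn\'ik \cite{Ja} for diagonal quadratic forms; Petridis--Toth \cite{PT} also average Weyl remainders over flat metrics. The point here is that it needs no knowledge of the spectrum beyond \eqref{e:pairs}, which we estimate by finite propagation speed or by Sogge's $L^p$ bound. With a sphere factor there is one parameter too few, and we use instead a maximal estimate, proved by the classical linearization and $TT^*$ argument.

On flat tori the second moment loses $\lambda^{1/2}$ when one passes to all $\lambda$ at once, so we use high moments. Rogers' formula writes these as sums over rational subspaces, and the subspaces of large dimension must be controlled by oscillation. As in work on quadratic forms such as \cite{Go04}, we decompose into Gaussians. A quadratic form of signature $(\frac k2,\frac k2)$ cannot be small on a subspace of dimension greater than $\frac k2$, and this gives the required decay uniformly in the subspace.

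\section{Smoothing the counting function}\label{s:smooth}

Let $H=-\Delta_g+W$, with $(g,W)$ in a compact subset of the smooth topology, and let $\cN(z)$ be the number of eigenvalues of $H$ in $(-\infty,z]$.

\begin{proposition}\label{p:smooth}
There are $t_0\in(0,1)$ and a bounded set $\Phi\subset C_c^\infty(\{1\leq|t|\leq4\})$ such that the following holds. Let $\lambda\geq2$ and $T_*\geq1$, and let $T$ range over the numbers $2^it_0\leq T_*$, $i\geq0$. There are $\phi_T^\pm\in\Phi$, independent of $H$, such that, with
\begin{equation}\label{e:fT}
f_T^\pm(y):=\frac1T\int\phi_T^\pm(t/T)\,e^{-ity/\lambda}\,dt,
\end{equation}
we have for every $J\geq1$ and $\lambda^2\leq z\leq4\lambda^2$
$$
\Big|\cN(z)-\sum_{j<J}c_j(H)z^{\frac n2-j}\Big|\leq\sum_{T,\pm}\big|\tr f_T^\pm(H-z)\big|+C_J\Big(\frac{\lambda^{n-1}}{T_*}+\lambda^{n-2J}\Big).
$$
\end{proposition}

\begin{proof}
Fix an even $\vartheta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and put
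$$
\varrho_\lambda(y)=\frac1{2\pi\lambda}\int\vartheta(t/t_0)e^{-ity/\lambda}dt.
$$
We use the short time trace formula for $h^2H$ with $h=\lambda^{-1}$ (see \cite[Chapters 8 and 10]{DS}). It states that if $t_0$ is small enough, then
\begin{equation}\label{e:short}
\varrho_\lambda*\cN(z)=\sum_{j<J}c_j(H)z^{\frac n2-j}+O(\lambda^{n-2J}),\qquad \tfrac12\lambda^2\leq z\leq8\lambda^2,
\end{equation}
uniformly in $H$. The coefficients are identified with \eqref{e:cj} by the Laplace transform.

Choose a real Schwartz function $\kappa_0$ with integral one and Fourier support in $[-1,1]$, and let $\Theta_0(y)=\int_y^\infty\kappa_0$. The function $|\Theta_0-\mathbf 1_{(-\infty,0]}|$ decays rapidly. It is therefore bounded by a Schwartz function $\omega$ with Fourier support in $[-1,1]$: take a sum of integer translates of one nonnegative such function, with rapidly decreasing coefficients. Set $\Theta^\pm=\Theta_0\pm\omega$ and $\kappa^\pm=-(\Theta^\pm)'$. Then $\cN(z)$ lies between the two numbers
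$$
\tr\Theta^\pm\Big(\frac{T_*(H-z)}\lambda\Big)=\int\cN\Big(z+\frac{\lambda y}{T_*}\Big)\kappa^\pm(y)\,dy.
$$
Write $\kappa^\pm(y)=\frac1{2\pi}\int\widehat\kappa^\pm(t)e^{-ity}dt$. On the support of $\widehat\kappa^\pm(t/T_*)$,
$$
1=\vartheta(t/t_0)+\sum_T\big(\vartheta(t/2T)-\vartheta(t/T)\big).
$$
The first term contributes $\int(\varrho_\lambda*\cN)(z+\lambda y/T_*)\kappa^\pm(y)dy$. By \eqref{e:short}, the polynomial growth of $\cN$, and $\int\kappa^\pm=1$, this equals $\sum_{j<J}c_jz^{n/2-j}$ up to the stated error. The term indexed by $T$ contributes $\tr f_T^\pm(H-z)$, where
$$
\phi_T^\pm(t)=\widehat\kappa^\pm\Big(\frac{Tt}{T_*}\Big)\,\frac{\vartheta(t/2)-\vartheta(t)}{2\pi it}.
$$
These functions form a bounded set because $T\leq T_*$.
\end{proof}

We will use the following form of the Borel--Cantelli lemma without further comment. If $\nu$ is a measure, $\cR_\lambda\geq0$, and $\int\cR_\lambda\,d\nu=O(\lambda^{\sigma+\e})$ for all $\e>0$ along $\lambda\in2^{\mathbb N}$, then $\nu$-almost everywhere $\cR_\lambda=O(\lambda^{\sigma+\e})$ for all $\e>0$ along the same sequence.

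\section{Averages over commuting operators}\label{s:average}

This section contains the proof of Theorem~\ref{t:general}. We start with a mean square bound whose right hand side does not grow with time.

\begin{lemma}\label{l:mean}
Let $|w_j|\leq1$ and $S(\tau)=\sum_{|y_j|\leq A\lambda^2}w_je^{-i\tau\cdot y_j}$ for $\tau\in\R^k$. Then, for $\rho\geq\lambda^{-1}$,
$$
\rho^{-k}\int_{|\tau|\leq\rho}|S(\tau)|^2d\tau\leq C_k\,\cP_A(\lambda).
$$
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be a Schwartz function which is at least $1$ on the unit ball and has Fourier support in the unit ball. The left hand side is at most
$$
\rho^{-k}\int\varphi(\tau/\rho)|S(\tau)|^2d\tau=\sum_{j,j'}w_j\overline{w_{j'}}\,\widehat\varphi\big(\rho(y_j-y_{j'})\big).
$$
Only pairs with $|y_j-y_{j'}|\leq\rho^{-1}\leq\lambda$ contribute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Restrict $b$ to a compact set $\mathcal K\subset\mathcal B$, and apply Proposition~\ref{p:smooth} with $T_*=\lambda^n$ and $J>n/2$. By \eqref{e:fT}, $f_T^\pm(y)=O(\langle y/\lambda\rangle^{-\infty})$. If $A$ is large, the eigenvalues with $|y_j|>A\lambda^2$ have $b\cdot y_j\geq8\lambda^2$, and so they contribute $O(\lambda^{-\infty})$ to $\tr f_T^\pm(H_b-z)$. With $S$ as in Lemma~\ref{l:mean} and $w_j=1$, this gives
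\begin{equation}\label{e:sup}
\sup_{\lambda^2\leq z\leq4\lambda^2}\big|\tr f_T^\pm(H_b-z)\big|\leq\frac CT\int_{T\leq|t|\leq4T}|S(tb/\lambda)|\,dt+O(\lambda^{-\infty}).
\end{equation}
For each such $t$, the substitution $\tau=tb/\lambda$ and Lemma~\ref{l:mean} show that
$$
\int_{\mathcal K}|S(tb/\lambda)|^2db\leq C\Big(\frac\lambda T\Big)^k\int_{|\tau|\leq CT/\lambda}|S(\tau)|^2d\tau\leq C\,\cP_A(\lambda).
$$
There are $O(\log\lambda)$ values of $T$. Hence, with $\cN_b$ the counting function of $H_b$,
$$
\int_{\mathcal K}\ \sup_{\lambda^2\leq z\leq4\lambda^2}\Big|\cN_b(z)-\sum_{j<J}c_j(H_b)z^{\frac n2-j}\Big|\,db\leq C\big(1+\cP_A(\lambda)^{\frac12}\big)\log\lambda.
$$
The theorem follows from the Borel--Cantelli lemma.
\end{proof}

\section{The Weyl law for metrics with symmetries}\label{s:sym}

We now estimate $\cP_A(\lambda)$ in the settings of Theorems~\ref{t:local} and~\ref{t:torus}.

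\subsection{Proof of Theorem~\ref{t:local}}

By de Rham's theorem, $(M,g)$ is locally a Riemannian product whose factors, of dimensions $n_i$, are tangent to the $\mathcal D_i$. The nonnegative Laplacians $L_i$ along the factors are globally defined and symmetric, they commute, and $-\Delta_{g_b}=\sum b_iL_i$. They preserve the eigenspaces of $\Delta_g$, so they form a commuting family with $\mathcal B=(0,\infty)^k$. The theorem follows from Theorem~\ref{t:general}, with $\sigma=n-\frac k2$, and the next lemma, which holds for every $k\geq1$.

\begin{lemma}\label{l:box}
For integers $l_i\geq0$, the cube $\prod_i[l_i\lambda,(l_i+1)\lambda]$ with $l_i\leq A\lambda$ contains at most
\begin{equation}\label{e:cube}
C\prod_{i=1}^k\lambda^{\frac{n_i}2}(l_i+1)^{\frac{n_i}2-1}
\end{equation}
joint eigenvalues. Consequently, $\cP_A(\lambda)\leq C\lambda^{2n-k}(\log\lambda)^k$.
\end{lemma}

\begin{proof}
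Let $\chi\geq0$ be an even Schwartz function, at least $1$ on $[-1,1]$, with $\widehat\chi$ supported in a small interval. For $u\geq0$ put $\chi_u(x)=\chi(x-u)+\chi(x+u)$. The operator $\prod_i\chi_{u_i}(\sqrt{L_i})$ is a superposition of the operators $\prod_i\cos(t_i\sqrt{L_i})$ with all $t_i$ small, and $\cos(t_i\sqrt{L_i})$ solves the wave equation along the $i$th factor.

By finite propagation speed, the kernel of $\prod_i\chi_{u_i}(\sqrt{L_i})$ at a diagonal point can be computed in a product chart, after extending each factor to a closed manifold. There it is a product of $k$ kernels, which are $O(\langle u_i\rangle^{n_i-1})$ by the pointwise Weyl law \cite{Ho68}. Taking the trace,
$$
\#\big\{j:\ |\sqrt{y_{j,i}}-u_i|\leq1\text{ for all }i\big\}\leq C\prod_i\langle u_i\rangle^{n_i-1}.
$$
On the cube, $\sqrt{y_i}$ ranges over an interval of length $O(\sqrt{\lambda/(l_i+1)})$ and is at most $\sqrt{\lambda(l_i+1)}$. This gives \eqref{e:cube}. Finally, $\cP_A(\lambda)$ is at most a constant times the sum over cubes of the square of \eqref{e:cube}, and
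$$
\lambda^{n_i}\sum_{l\leq A\lambda}(l+1)^{n_i-2}\leq C\lambda^{2n_i-1}\log\lambda.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem~\ref{t:torus}}

Choose an orthonormal basis with $-\Delta_g\phi_j=\lambda_j^2\phi_j$ and $-iX_\alpha\phi_j=m_{j,\alpha}\phi_j$. We call $m_j\in\Z^2$ the weight of $\phi_j$, and note that $|m_j|\leq C\lambda_j$. The main step is a count of eigenvalues of given weight.

\begin{lemma}\label{l:weight}
Let $\theta=\frac{(n-1)^2}{n+1}$. Uniformly in $m\in\Z^2$ and $\mu\geq1$,
$$
\#\{j:m_j=m,\ \lambda_j\leq\mu\}\leq C\mu^{n-2},\qquad
\#\{j:m_j=m,\ \mu-1\leq\lambda_j\leq\mu\}\leq C\mu^\theta.
$$
\end{lemma}

\begin{proof}
Let $h=\mu^{-1}$, and let $v_h(x)$ be the volume of the $h$-neighborhood of the orbit of $x$. We first claim that
\begin{equation}\label{e:tubes}
\int_Mv_h(x)^{-1}dv_g(x)\leq Ch^{2-n}.
\end{equation}
Consider an orbit whose isotropy group $K$ has dimension $d$. By the slice theorem, the orbit has a neighborhood of the form $\T^2\times_KV$, where $V$ has dimension $n-2+d$ and $K$ acts on it linearly and effectively. Choose $d$ complex coordinates on $V$ on which the identity component of $K$ acts with independent characters. Every nearby orbit meets the subspace on which these coordinates are real, and this subspace has dimension $n-2$.

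Thus finitely many discs of dimension $n-2$ meet every orbit, and $M$ is covered by the $\frac h2$-neighborhoods of $O(h^{2-n})$ orbits. On each such neighborhood, $v_h$ is at least the volume of that neighborhood. This proves \eqref{e:tubes}.

Now let $u$ be a combination of eigenfunctions of weight $m$, let $p\geq2$, and put $F=\sum_{l=0}^n|(h^2\Delta_g)^lu|^p$. The function $F$ is $\T^2$ invariant. Interior elliptic estimates at scale $h$ give $|u(x)|^p\leq Ch^{-n}\int_{B(x,h)}F$. The orbit of $x$ contains at least $c\,v_h(x)h^{-n}$ points which are $2h$-separated. The balls of radius $h$ around them are disjoint and carry the same integral of $F$. Therefore
\begin{equation}\label{e:orbit}
|u(x)|^p\leq C\,v_h(x)^{-1}\int_MF\,dv_g.
\end{equation}

The dimension of a finite dimensional space of smooth functions equals $\int_M\sup|u(x)|^2dv_g$, where the supremum is over its $L^2$ unit vectors. For the first space in the lemma take $p=2$. Then $\int F\leq C$, and the bound follows from \eqref{e:tubes} and \eqref{e:orbit}.

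For the second space take $p=\frac{2(n+1)}{n-1}$. Sogge's estimate \cite{So} states that $\|u\|_{L^p}\leq C\mu^{1/p}\|u\|_{L^2}$ when the frequencies of $u$ lie in $[\mu-1,\mu]$. So $\int F\leq C\mu$, and by H\"older's inequality the dimension is at most
$$
C\int_M\big(\mu/v_h\big)^{2/p}dv_g\leq C\mu^{2(n-1)/p}=C\mu^\theta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Take
$$
(L_1,\dots,L_4)=(-\Delta_g,\,-X_1^2,\,-2X_1X_2,\,-X_2^2),\qquad b=b_0(1,P_{11},P_{12},P_{22}),
$$
with $b_0>0$ and $P$ positive definite. Multiplication by $(dv_{g_P}/dv_g)^{1/2}$ shows that $b_0^{-1}H_b$ is unitarily equivalent to $-\Delta_{g_P}$ plus a smooth potential. Hence this is a commuting family, with
$$
y_j=(\lambda_j^2,\,m_{j,1}^2,\,2m_{j,1}m_{j,2},\,m_{j,2}^2).
$$

Identify $\Z^2$ with the Gaussian integers. If $|y_j-y_{j'}|\leq\lambda$, then $|m_j^2-m_{j'}^2|\leq C\lambda$. Given $m_j=m$ with $|m|\leq C\lambda$, this leaves $O(\lambda^2/(|m|^2+\lambda))$ possibilities for $m_{j'}$. Since $\theta\geq1$, the second bound in Lemma~\ref{l:weight} shows that an interval of length $2\lambda$ in $[0,C\lambda^2]$ contains $O(\lambda^\theta)$ eigenvalues $\lambda_{j'}^2$ of a given weight. Using the first bound to count the indices $j$, we obtain
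$$
\cP_A(\lambda)\leq C\sum_{|m|\leq C\lambda}\lambda^{n-2}\,\frac{\lambda^2}{|m|^2+\lambda}\,\lambda^\theta\leq C\lambda^{n+\theta}\log\lambda.
$$
Theorem~\ref{t:general} applies with $\sigma=\frac{n+\theta}2=n-1-\frac{n-3}{2(n+1)}$, which is larger than $n-2$. Removing the bounded potential moves each eigenvalue by $O(1)$, which changes the main term by $O(\lambda^{n-2})$. The resulting estimate does not depend on $b_0$, so by Fubini's theorem it holds for almost every $P$. Density follows because $g_P\to g$ in $C^\infty$ as $P\to0$.
\end{proof}

\section{The Weyl law on products}\label{s:product}

Theorem~\ref{t:product} follows from the next proposition.

\begin{proposition}\label{p:frostman}
Let $0<s<1$ in case (i), and $0<s<\frac12$ in case (ii). Let $\nu$ be a finite measure with compact support in $(0,\infty)$ such that $\nu(I)\leq C|I|^s$ for all intervals $I$. Put $\delta=s/(3-s)$. Then, for all $\e>0$,
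$$
\int\sup_{\lambda\leq\lambda'\leq2\lambda}|E(\lambda',g_a)|\,d\nu(a)=O(\lambda^{n-1-\delta+\e}).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:product}]
The set of $a$ for which $E(\lambda,g_a)\neq O(\lambda^{n-1-\delta})$ is Borel. Suppose that its dimension exceeds $3\delta/(1+\delta)$. By Frostman's lemma \cite[Theorem 8.8]{Ma}, it carries a nonzero measure $\nu$ as in Proposition~\ref{p:frostman} for some admissible $s>3\delta/(1+\delta)$. Since $s/(3-s)>\delta$, the Borel--Cantelli lemma shows that the estimate holds $\nu$-almost everywhere. This is a contradiction.
\end{proof}

Both cases of the proposition use the identity $(1+\delta)\frac{1-s}2-\frac12=-\delta$, and the elementary inequality
\begin{equation}\label{e:sobolev}
\sup_I|F|^2\leq\frac C{|I|}\int_I\big(|F|^2+|I|^2|F'|^2\big)
\end{equation}
for a function $F$ on an interval $I$.

\subsection{Three factors}

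\begin{proof}[Proof of Proposition~\ref{p:frostman} in case (i)]
Write $M_2=M_2'\times M_2''$. After multiplying the metric by a constant, we may work with $H_b=-b\Delta_{g_1}-\Delta_{g_2}$, where $b=a^2$. We regard $\nu$ as a measure in $b$. For each of the three factors, let $S_1$, $S_2'$, $S_2''$ be the sum of $e^{-i\tau y}$ over its eigenvalues $y\leq A\lambda^2$. Apply Proposition~\ref{p:smooth} with $T_*=\lambda^\delta$ and $J=1$. As in \eqref{e:sup},
$$
\sup_z\big|\tr f_T^\pm(H_b-z)\big|\leq\frac CT\int_{T\leq|t|\leq4T}|S_1(tb/\lambda)|\,|S_2'(t/\lambda)|\,|S_2''(t/\lambda)|\,dt+O(\lambda^{-\infty}).
$$
By Cauchy--Schwarz, together with Lemmas~\ref{l:mean} and~\ref{l:box} for $k=1$,
$$
\frac1T\int_{T\leq|t|\leq4T}|S_2'(t/\lambda)|\,|S_2''(t/\lambda)|\,dt\leq C\lambda^{n_2-1}\log\lambda.
$$

Next fix $t$, and cover the support of $\nu$ by consecutive intervals of length $\ell=(\lambda T)^{-1}$. Each has measure $O(\ell^s)$. The function $\ell\,\partial_b[S_1(tb/\lambda)]$ is a sum of the same form as $S_1$, with bounded coefficients. Therefore \eqref{e:sobolev} and the same two lemmas give
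$$
\int|S_1(tb/\lambda)|^2d\nu(b)\leq C(\lambda T)^{1-s}\lambda^{2n_1-1}\log\lambda.
$$
Summing over $T\leq\lambda^\delta$, the integral in the proposition is at most
$$
C\lambda^{n-\frac32+(1+\delta)\frac{1-s}2+\e}+C\lambda^{n-1-\delta}+C\lambda^{n-2}=O(\lambda^{n-1-\delta+\e}).\qedhere
$$
\end{proof}

\subsection{A sphere factor}

In this subsection $y_j$ denotes the eigenvalues of $-\Delta_{g_1}$, and $e(x)=e^{2\pi ix}$. Since $n_1\geq2$, the bound \eqref{e:cube} shows that
\begin{equation}\label{e:window}
\#\{j:y_j\in I\}\leq C\lambda^{n_1-1}\quad\text{for every interval }I\subset[0,C\lambda^2]\text{ of length }\lambda.
\end{equation}
We need the following maximal estimate.

\begin{lemma}\label{l:max}
Let $\nu$ and $s<\frac12$ be as in Proposition~\ref{p:frostman}, and let $\chi\in C_c^\infty((\frac12,2))$. For $q\geq1$ and $\lambda^{1/2}\leq U\leq C\lambda$,
$$
\int\sup_{0\leq z\leq C\lambda^2}\Big|\sum_{y_j<z}\chi\Big(\frac{\sqrt{z-y_j}}U\Big)e\big(qa\sqrt{z-y_j}\big)\Big|^2d\nu(a)\leq C\lambda^{2n_1}q\,(q\lambda)^{-s}.
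$$
\end{lemma}

\begin{proof}
Divide the range of $z$ into $O(\lambda^2/U^2)$ intervals of length $U^2$, and first take the supremum over one of them. By \eqref{e:window}, only $O(\lambda^{n_1-2}U^2)$ eigenvalues then occur in the sum. By duality, it suffices to bound $|\sum_jF(y_j)|^2$, where
$$
F(y)=\int w(a)\,\chi\Big(\frac{\sqrt{z(a)-y}}U\Big)e\big(qa\sqrt{z(a)-y}\big)\,d\nu(a).
$$
Here $\|w\|_{L^2(\nu)}=1$, the function $z(a)$ is measurable with values in the chosen interval, and the integrand is zero for $y\geq z(a)$.

Let $\ell=U/q$. The function $\ell F'$ has the same form as $F$, with $\chi$ replaced by an amplitude which depends on $a$ and lies in a bounded subset of $C_c^\infty((\frac12,2))$. We claim that
\begin{equation}\label{e:TT}
\int\big(|F|^2+\ell^2|F'|^2\big)dy\leq CU^2(qU)^{-s}.
\end{equation}
To see this, expand the square and put $y=U^2x$. The kernel in $(a,a')$ is $U^2$ times an integral in $x$ with bounded smooth amplitude and phase $2\pi qU\varphi(x)$, where
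$$
\varphi=au-a'u',\qquad u=\sqrt{U^{-2}z(a)-x},\qquad u'=\sqrt{U^{-2}z(a')-x}.
$$
On the support of the amplitude, $u,u'\in[\frac12,2]$. We have
$$
-2\partial_x\varphi=\frac au-\frac{a'}{u'},\qquad-4\partial_x^2\varphi=\frac a{u^3}-\frac{a'}{u'^3}.
$$
Since $a^2=(a/u)^3/(a/u^3)$, and likewise for $a'$, it follows that
$$
|a-a'|\leq C\big(|\partial_x\varphi|+|\partial_x^2\varphi|\big).
$$
The ratio $u/u'$ is monotone in $x$, so $\partial_x^2\varphi$ and $\partial_x^3\varphi$ each change sign at most once. The support therefore splits into a bounded number of intervals, on each of which van der Corput's first or second derivative test applies. Hence the kernel is $O(U^2(1+qU|a-a'|)^{-1/2})$. Since $s<\frac12$,
$$
\int(1+qU|a-a'|)^{-\frac12}d\nu(a')\leq C(qU)^{-s},
$$
and \eqref{e:TT} follows from Schur's test.

Since $\ell\leq C\lambda$, we obtain from \eqref{e:sobolev}, \eqref{e:window} and \eqref{e:TT} that
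$$
\sum_j|F(y_j)|^2\leq C\lambda^{n_1-1}\ell^{-1}U^2(qU)^{-s}.
$$
Now apply Cauchy--Schwarz in $j$, and sum over the intervals in $z$. The result is at most
$$
C\,\frac{\lambda^2}{U^2}\cdot\lambda^{n_1-2}U^2\cdot\lambda^{n_1-1}qU(qU)^{-s}\leq C\lambda^{2n_1}q\,(q\lambda)^{-s}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:frostman} in case (ii)]
We may assume that $M_2$ is the unit sphere of dimension $m=n_2\geq1$. Its eigenvalues are $(l+\beta)^2-\beta^2$ for $l\geq0$, where $\beta=\frac{m-1}2$. The number of them with index at most $l$ is $2l+1$ if $m=1$. For $m\geq2$ it is
$$
\tfrac{2l+m}{m!}(l+1)\cdots(l+m-1)=\tfrac2{m!}\big(l+\tfrac m2\big)^m+O(\langle l\rangle^{m-2}).
$$
Let $\lambda\leq\lambda'\leq2\lambda$, and put $z=\lambda'^2+\beta^2/a^2$, $u_j=\sqrt{z-y_j}$, and $\psi(x)=x-\lfloor x\rfloor-\frac12$. For each $y_j\leq\lambda'^2$ we count the eigenvalues of the sphere up to index $l=\lfloor au_j-\beta\rfloor$, for which $l+\frac m2=au_j-\psi(au_j-\beta)$. Using \eqref{e:window} for the terms with $\lambda'^2<y_j\leq z$, we find
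\begin{equation}\label{e:saw}
N(\lambda',g_a)=\frac{2a^m}{m!}\sum_{y_j\leq z}u_j^m-\frac{2a^{m-1}}{(m-1)!}\sum_{y_j\leq z}u_j^{m-1}\psi(au_j-\beta)+O(\lambda^{n-2}).
\end{equation}

The first sum is a Riesz mean. Let $R(y)=E(\sqrt y,g_1)$. For $y\leq C\lambda^2$ we have $R(y)=O(\lambda^{n_1-1})$, and the asymptotics of the first Riesz mean \cite{Sa} give $\int_0^yR=O(\lambda^{n_1})$. The first sum differs from a constant multiple of $z^{n/2}$ by
$$
\tfrac m2\int_0^z(z-y)^{\frac m2-1}R(y)\,dy.
$$
Use the first bound on $R$ where $z-y\leq\lambda$, and integrate by parts elsewhere. This shows that the integral is $O(\lambda^{n-1-m/2}+\lambda^{n-2})=O(\lambda^{n-3/2})$. Thus the first term in \eqref{e:saw} is a constant multiple of $\lambda'^n$ up to $O(\lambda^{n-3/2})$. The second term is $O(\lambda^{n-1})$, so this constant is the Weyl coefficient.

For the second sum let $Q=\lceil\lambda^\delta\rceil$. By Vaaler's theorem \cite{Va}, $\psi$ lies between two trigonometric polynomials of degree $Q$, with constant terms $O(1/Q)$ and with $q$th coefficients $O(1/|q|)$. The weights $u_j^{m-1}$ are nonnegative, so the sum is bounded in absolute value by
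$$
C\frac{\lambda^{n-1}}Q+C\sum_{q=1}^Q\frac1q\Big|\sum_{y_j\leq z}u_j^{m-1}e(qau_j)\Big|.
$$
Insert a smooth dyadic partition of unity in $u_j$. By \eqref{e:window}, the terms with $u_j\leq2\lambda^{1/2}$ contribute $O(\lambda^{n-2}\log\lambda)$. To each of the other $O(\log\lambda)$ pieces we apply Lemma~\ref{l:max}. After taking the supremum in $\lambda'$ and integrating against $\nu$, these pieces contribute at most
$$
C\lambda^{n-1-\frac s2}\log\lambda\sum_{q\leq Q}q^{-\frac{1+s}2}\leq C\lambda^{n-1-\frac s2+\delta\frac{1-s}2}\log\lambda=C\lambda^{n-1-\delta}\log\lambda.\qedhere
$$
\end{proof}

\section{The Weyl law on flat tori}\label{s:flat}

This section is devoted to Theorem~\ref{t:flat}. By scaling, it suffices to consider the space $\mathcal X$ of lattices of covolume one, with its invariant probability measure $d\Lambda$. Throughout, $k$ is even and $2\leq k<n$. For $\chi\in C_c^\infty((\frac12,2))$ and $R,L\geq1$, set
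$$
f(v)=\chi(|v|/L)\,e(R|v|),\qquad S(\Lambda)=\sum_{v\in\Lambda}f(v).
$$

\begin{proposition}\label{p:moment}
Uniformly for $\chi$ in a bounded subset of $C_c^\infty((\frac12,2))$,
$$
\int_{\mathcal X}|S(\Lambda)|^kd\Lambda\leq CL^{\frac{nk}2}\Big(1+(RL)^{\frac k2}R^{-n}\Big).
$$
\end{proposition}

\subsection{Moments over the space of lattices}

For a linear subspace $\Pi\subset\R^k$, let $\Pi^n$ be the space of $n\times k$ matrices whose rows lie in $\Pi$. We give it Euclidean measure and denote the columns by $v_1,\dots,v_k\in\R^n$. If $\Pi$ is rational, its height $\height(\Pi)$ is the covolume of $\Pi\cap\Z^k$ in $\Pi$.

Rogers' formula \cite{Ro} states that for $k<n$ and $F$ bounded, measurable and compactly supported,
\begin{equation}\label{e:rogers}
\int_{\mathcal X}\sum_{v_1,\dots,v_k\in\Lambda}F(v_1,\dots,v_k)\,d\Lambda=\sum_{\Pi\text{ rational}}\height(\Pi)^{-n}\int_{\Pi^n}F.
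\end{equation}
The term $\Pi=\{0\}$ is $F(0)$. (To obtain this form, group the matrices $(v_1,\dots,v_k)$ by their row space $\Pi$, expand the rows in a basis of $\Pi\cap\Z^k$, and apply the Siegel--Rogers mean value theorem to the resulting linearly independent lattice vectors.)

By Schmidt \cite{Sc68}, the number of rational subspaces of $\R^k$ of height at most $X$ is $O(X^k)$. Since $k<n$,
\begin{equation}\label{e:heights}
\sum_\Pi\height(\Pi)^{-n}<\infty.
\end{equation}
It remains to bound the integrals in \eqref{e:rogers} uniformly in $\Pi$.

\begin{lemma}\label{l:subspace}
Let $\Pi\subset\R^k$ be any subspace, of dimension $d$, and let
$$
I_\Pi=\int_{\Pi^n}\prod_{i\leq k/2}f(v_i)\prod_{i>k/2}\overline{f(v_i)}.
$$
Then $|I_\Pi|\leq CL^{nk/2}$ if $d\leq\frac k2$, and $|I_\Pi|\leq CL^{nk/2}\big(1+(RL)^{k/2}R^{-n}\big)$ if $d>\frac k2$. The constant is independent of $\Pi$.
\end{lemma}

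\begin{proof}
The integrand is bounded and supported in a ball of radius $CL$, in a space of dimension $nd$. Hence $|I_\Pi|\leq CL^{nd}$, which settles the first case.

Suppose $d>\frac k2$, and put $Y=RL$. Write
$$
f(v)=e^{-|v|^2/L^2}G(|v|^2/L^2),\qquad G(x)=e^x\chi(\sqrt x)\,e(Y\sqrt x)=\int\widehat G(\tau)e^{i\tau x}d\tau.
$$
The function $G$ is supported in $[\frac14,4]$. The phase $2\pi Y\sqrt x-\tau x$ can be stationary there only if $\frac\pi2Y\leq\tau\leq2\pi Y$, and its second derivative has size $Y$. Therefore $\widehat G(\tau)=O(Y^{-1/2})$ on $[Y,10Y]$, and $\widehat G(\tau)=O((Y+|\tau|)^{-\infty})$ elsewhere. In particular, $\|\widehat G\|_{L^1}\leq CY^{1/2}$.

Insert this representation in each of the $k$ factors. For $\tau\in\R^k$, let $\gamma_1,\dots,\gamma_d$ be the eigenvalues of the restriction to $\Pi$ of the quadratic form
$$
q_\tau(x)=\sum_{i\leq k/2}\tau_ix_i^2-\sum_{i>k/2}\tau_ix_i^2.
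$$
The integral over $\Pi^n$ is now Gaussian, and it factors over the $n$ rows. Thus
$$
|I_\Pi|\leq(\pi L^2)^{\frac{nd}2}\int_{\R^k}\prod_{i=1}^k|\widehat G(\tau_i)|\prod_{l=1}^d(1+\gamma_l^2)^{-\frac n4}\,d\tau.
$$
The region where some $\tau_i\notin[Y,10Y]$ contributes $O(L^{nd}Y^{-\infty})$, which is $O(1)$ because $L\leq Y$.

In the remaining region, $q_\tau(x)\geq Y|x|^2$ on the span of the first $\frac k2$ coordinate vectors, and $q_\tau(x)\leq-Y|x|^2$ on the span of the others. The subspace $\Pi$ meets each of these spans in dimension at least $d-\frac k2$. By the min-max principle, at least $d-\frac k2$ of the $\gamma_l$ are at least $Y$, and at least $d-\frac k2$ of them are at most $-Y$. Consequently,
$$
|I_\Pi|\leq C+CL^{nd}\,Y^{\frac k2}\,Y^{-n(d-\frac k2)}=C+CL^{\frac{nk}2}Y^{\frac k2}R^{-n(d-\frac k2)}.
$$
Since $k$ is even, $d-\frac k2\geq1$, and the lemma follows.
\end{proof}

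\begin{proof}[Proof of Proposition~\ref{p:moment}]
Write $|S|^k=S^{k/2}\,\overline S{}^{\,k/2}$, and combine \eqref{e:rogers} and \eqref{e:heights} with Lemma~\ref{l:subspace}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:flat}}

The counting function of $\R^n/\Lambda$ at frequency $2\pi R$ is the number of points of the dual lattice $\Lambda^*$ in the closed ball $B_R$. Let $R_0$ be a large power of $2$, and put $\eta=R_0^{-(n-1)/2}$. Let $\varphi\geq0$ be a smooth radial function with integral one, supported in the unit ball, and let $\varphi_\eta=\eta^{-n}\varphi(\cdot/\eta)$. With the Fourier transform normalized by $e(-x\cdot v)$, Poisson summation gives
$$
\sum_{w\in\Lambda^*}\mathbf 1_{B_R}*\varphi_\eta(w)=\vol(B_R)+D(R),\qquad D(R):=\sum_{0\neq v\in\Lambda}\widehat{\mathbf 1_{B_R}}(v)\,\widehat\varphi(\eta v).
$$
The number of points of $\Lambda^*$ in $B_R$ lies between the values of the left hand side at $R-\eta$ and at $R+\eta$. Hence, with $I=[\frac12R_0,3R_0]$,
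\begin{equation}\label{e:sandwich}
\sup_{R_0\leq R\leq2R_0}|E(2\pi R)|\leq\sup_{R\in I}|D(R)|+CR_0^{\frac{n-1}2}.
\end{equation}

By the asymptotics of Bessel functions, for $R|v|\geq1$,
$$
\widehat{\mathbf 1_{B_R}}(v)=R^{\frac{n-1}2}|v|^{-\frac{n+1}2}\operatorname{Re}\big(\alpha(R|v|)\,e(R|v|)\big),
$$
where $\alpha$ is a symbol of order zero. Insert a smooth dyadic partition of unity in $|v|$. The finitely many vectors with $|v|\leq2$ contribute $O_\Lambda(R_0^{(n-1)/2})$ to $D$. Since $\widehat\varphi$ decays rapidly, those with $|v|\geq R_0^{n/2}$ contribute $O_\Lambda(1)$. Therefore
\begin{equation}\label{e:dyadic}
\sup_I|D|\leq C_\Lambda R_0^{\frac{n-1}2}+CR_0^{\frac{n-1}2}\sum_LL^{-\frac{n+1}2}\sup_{R\in I}|S_L(R)|.
\end{equation}
Here $L$ runs over the powers of $2$ in $[1,2R_0^{n/2}]$, and $S_L(R)=\sum_{v\in\Lambda}\chi_{R,L}(|v|/L)\,e(R|v|)$. The amplitudes $\chi_{R,L}$ do not depend on $\Lambda$. Together with their derivatives in $R$, they lie in a bounded subset of $C_c^\infty((\frac12,2))$.

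It follows that Proposition~\ref{p:moment} applies to both $S_L$ and $L^{-1}\partial_RS_L$. By the Sobolev inequality on intervals of length $L^{-1}$,
$$
\sup_I|S_L|^k\leq CL\int_I\big(|S_L|^k+|L^{-1}\partial_RS_L|^k\big)dR.
$$
Integrating over $\mathcal X$, we obtain
$$
\int_{\mathcal X}\Big(L^{-\frac{n+1}2}\sup_I|S_L|\Big)^kd\Lambda\leq CR_0L\cdot L^{-\frac k2}\Big(1+(R_0L)^{\frac k2}R_0^{-n}\Big)=CR_0\Big(L^{1-\frac k2}+LR_0^{\frac k2-n}\Big).
$$
The right hand side is $O(R_0)$, because $2\leq k<n$ and $1\leq L\leq2R_0^{n/2}$. Thus the sum over $L$ in \eqref{e:dyadic} has $L^k(\mathcal X)$ norm $O(R_0^{1/k}\log R_0)$. By the Borel--Cantelli lemma, it is $O(R_0^{1/k+\e})$ for almost every $\Lambda$ and all $\e>0$. Together with \eqref{e:sandwich} and \eqref{e:dyadic}, this proves Theorem~\ref{t:flat}.\qed

\end{document}
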